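\documentclass[amsmath,amssymb,aps,onecolumn]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Order of the quantum phase transition in the sub-Ohmic two-bath
spin-boson model: rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Correlation inequalities and a multiscale analysis are used to determine the
order of the transition of a spin coupled diagonally and off-diagonally to two
sub-Ohmic baths. For equal spectral exponents $s$, the transition is proved to
be of first order at every coupling strength when $s<s_0\approx0.563$, with a
magnetization jump that stays finite in the weak-coupling limit. It is also of
first order for every $s<1$ above an explicit coupling. For $s$ close to $1$ and
weak coupling, the transition is proved to be direct and continuous, with the
exact field exponent $\delta=(1+s)/(1-s)$. For unequal exponents below $s_0$, the
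two magnetizations never vanish together, which excludes a direct continuous
transition.
\end{abstract}

\maketitle

\section{Introduction}

A two-level system in a bath of oscillators is the simplest setting in which
dissipation produces a quantum phase transition \cite{Leggett}. With one bath,
the problem maps onto a long-range Ising chain, and localization at strong
coupling has been proved in this way \cite{Spohn,Betz}. With two baths coupled to
noncommuting spin components, each bath opposes the localization favored by the
other, and the results for the Ising chain no longer apply.

Zhou \textit{et al.} \cite{Zhou} studied the two-bath model with spectral
exponents $s,\bar s$ and coupling strengths $\alpha,\beta$. From variational and
density matrix renormalization group data they inferred a first-order transition
between phases magnetized along $z$ and along $x$. Their mean-field argument
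suggested that the transition becomes second order for $s>1/2$. An earlier study
had reported a second-order transition even deep in the sub-Ohmic regime
\cite{Zhao}.

The most detailed picture now available concerns $s=\bar s$. On the symmetric
line $\alpha=\beta$, the perturbative renormalization group predicts a critical
phase for $s$ near $1$, which is unstable to anisotropy \cite{RG}.
Matrix-product-state calculations found this phase only for $s>s^*\approx0.76$
\cite{Guo}, while a later variational study placed $s^*$ near $1/2$
\cite{Zhou15}. Using quantum Monte Carlo, Weber obtained $s^*=0.7706(1)$ and
argued that the transition across the symmetric line is continuous or of first
order according to whether the line is critical or localized \cite{Weber}. To our
knowledge, none of these statements has been proved. Localization at weak
coupling is a particular difficulty, since the coupling grows at low energy and
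leaves no small parameter.

In this paper both types of transition are proved to occur for the continuum
Hamiltonian. The central step is an inequality that bounds the correlations of
one spin component from below in terms of those of the other. Together with an
infrared bound, it forces localization for $s<s_0\approx0.563$. The critical phase
is then constructed for $s$ near $1$. The model, the theorems and the inequalities
are given in Sec.~II. The first-order and continuous regimes are treated in
Secs.~III and IV, and Sec.~V discusses what remains open. The longer technical
proofs are in the appendices.

\section{Model and analysis}

\subsection{Model}

The Hamiltonian is
\begin{equation}\label{H}
H=\sum_{a=z,x}\Big[\sum_l\omega_l b^\dagger_{l,a}b_{l,a}+\sigma_a(B_a-h_a)\Big],
\qquad B_a=\sum_l\lambda_{l,a}(b_{l,a}+b^\dagger_{l,a}).
\end{equation}
The spectral densities $J_a(\omega)=4\sum_l\lambda_{l,a}^2\delta(\omega-\omega_l)$
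are continuous and normalized as in Ref.~\cite{Zhou},
\begin{equation}
J_z=2\alpha\,\omega^{s},\qquad J_x=2\beta\,\omega^{\bar s},\qquad 0<\omega\le\omega_c=1,
\end{equation}
with $\alpha,\beta>0$ and $0<s,\bar s<1$. We also write $(\alpha_z,s_z)=(\alpha,s)$
and $(\alpha_x,s_x)=(\beta,\bar s)$, and $\bar a$ denotes the direction other than
$a$. The fields $h_a$ vanish unless they are displayed. Let $E$ be the bottom of
the spectrum of $H$, and $\bar H=H-E$.

For any set of modes with free Hamiltonian $F$, the Schwarz inequality gives
\begin{equation}\label{rel}
\Big\|\sum_l\lambda_lb_l\psi\Big\|^2\le
\Big(\sum_l\lambda_l^2/\omega_l\Big)\langle\psi,F\psi\rangle .
\end{equation}
Since $\int J_a\,d\omega/\omega<\infty$, the energy $E$ is finite and continuous in
$\alpha,\beta,h_a$.

All operator manipulations are made with finitely many modes. Fix $r=2^{-26}$ and
an integer $M$. Round each frequency up to the grid $\omega_l=r^{l/M}$, and switch
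off the coupling for $\omega\le r^M$. Only one mode per interval and bath then
remains coupled, with
$\lambda_{l,a}^2=\frac14\int_{\omega_{l+1}}^{\omega_l}J_a\,d\omega$ for
$0\le l<M^2$. By Eq.~(\ref{rel}), this changes $H$ by a quadratic form bounded by
$o(1)(F+1)$. The ground state energies therefore converge to $E$ as $M\to\infty$.

At finite $M$, let $\langle\cdot\rangle$ be the normalized trace over the ground
states, and define
\begin{equation}
G_a(t)=\langle\sigma_ae^{-t\bar H}\sigma_a\rangle=\int e^{-\omega t}\rho_a(d\omega),
\qquad K_a(t)=\sum_l\lambda_{l,a}^2e^{-\omega_l|t|}.
\end{equation}
Commuting $b_{l,a}$ with $H$ gives, for every ground state $\psi$,
\begin{equation}\label{pull}
b_{l,a}\psi=-\lambda_{l,a}(\bar H+\omega_l)^{-1}\sigma_a\psi,\qquad\text{so that}\qquad
\langle\sigma_aB_a\rangle=-2\int_0^\infty K_aG_a\,dt .
\end{equation}
The probability measure $\rho_a$ has first moment
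$-2\langle\sigma_{\bar a}(B_{\bar a}-h_{\bar a})\rangle$, which is bounded
uniformly in $M$. Hence the $\rho_a$ converge weakly along a subsequence. In the
continuum, $\rho_a$ and $G_a$ denote any such limit, and $\mu_a=\rho_a(\{0\})$.
These are auxiliary quantities, and the theorems refer only to $E$.

\subsection{Symmetry arguments and main results}

Let $N_a$ be the boson number of bath $a$. As observed in Ref.~\cite{Zhou}, the
operators
\begin{equation}
S_z=\sigma_z(-1)^{N_x},\qquad S_x=\sigma_x(-1)^{N_z}
\end{equation}
anticommute with each other and commute with $H$, so every level has even
degeneracy. They also show that $E$ is even in each field. Since $E$ is concave
in the field, the spontaneous magnetizations are
\begin{equation}\label{m}
m_a=\lim_{h_a\downarrow0}\frac{E(0)-E(h_a)}{h_a}=\inf_{h_a>0}\frac{E(0)-E(h_a)}{h_a}.
\end{equation}
Being an infimum of continuous functions, $m_a$ is upper semicontinuous in
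$(\alpha,\beta)$. For $s=\bar s$ and $\alpha=\beta$, the spin and the baths can be
rotated together about the $y$ axis. The energy then has the form
$\mathcal E(\sqrt{h_x^2+h_z^2})$, where $\mathcal E$ has Lipschitz constant at most
$1$.

Define
\begin{equation}
\kappa(s)=\frac{2s}{\pi}\tan\frac{\pi s}{2},\qquad \alpha_1(s)=\frac{30}{s(1-s)},
\end{equation}
and let $s_0\approx0.563$ be the unique solution of $\kappa(s)=1-s$ in $(0,1)$.

\begin{theorem}
Let $s=\bar s$.

(a) $m_x=0$ for $\beta<\alpha$, and $m_z=0$ for $\beta>\alpha$.

(b) Suppose that $s<s_0$, or that $\alpha\ge\alpha_1(s)$. Then $m_z\ge c(s)$ for
$\beta\le\alpha$ and $m_x\ge c(s)$ for $\beta\ge\alpha$, where $c(s)>0$ depends only
on $s$. The derivative $\partial E/\partial\beta$ jumps at $\beta=\alpha$.

(c) There is $s_1<1$ such that the following holds for $s_1<s<1$ and
$\alpha\le1-s$. One has $m_z>0$ for $\beta<\alpha$ and $m_x>0$ for $\beta>\alpha$,
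and both tend to zero as $\beta\to\alpha$. At $\beta=\alpha$, the energy is
differentiable in $\beta$, and
\begin{equation}\label{delta}
E(0)-E(h_a)\asymp h_a^{2/(1+s)}\qquad(h_a\downarrow0).
\end{equation}
\end{theorem}

Here $\asymp$ means that the ratio lies between two positive constants. By
concavity, Eq.~(\ref{delta}) says that the induced magnetization is of order
$h_a^{1/\delta}$ with $\delta=(1+s)/(1-s)$.

\begin{theorem}
If $\kappa(\bar s)<1-s$ or $\kappa(s)<1-\bar s$, and in particular if
$s,\bar s<s_0$, then $m_x+m_z>0$ for all $\alpha,\beta>0$.
\end{theorem}

\subsection{Correlation inequalities}

At inverse temperature $L$ the baths can be traced out by Wick's theorem. Up to
the free-bath factor, the partition function is
\begin{equation}\label{Z}
\mathcal Z=\Tr\,\mathcal T\exp\sum_a\Big[\frac12\int_0^L\!\!\int_0^L
K_a^L(\tau-\tau')\sigma_a(\tau)\sigma_a(\tau')\,d\tau\,d\tau'
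+h_a\int_0^L\sigma_a(\tau)\,d\tau\Big],
\end{equation}
where $K_a^L(t)=\sum_{j\in\mathbb Z}K_a(t+jL)$. The symbol $\mathcal T$ orders the
Pauli matrices by their time labels in each term of the absolutely convergent
exponential series. Thermal spin correlations are obtained by inserting further
Pauli matrices. They are bounded by $1$ and converge to the ground state
correlations as $L\to\infty$.

The first inequality is a time-dependent form of the relation between the
magnetization and the parity of the other bath \cite{Zhou}. It treats $\sigma_z$
as a disorder operator \cite{KC} for the history of $\sigma_x$. Jensen's
inequality across a cut in time was used for the vacuum overlap of the one-bath
model in Ref.~\cite{Betz}.

\begin{lemma}\label{dual}
At zero field, for finite $M$ and in the continuum,
\begin{equation}\label{duality}
G_a(t)\ge e^{-4\Lambda_{\bar a}(t)},\qquad
\Lambda_a(t)=\int_0^\infty\min(\tau,t)\,K_a(\tau)G_a(\tau)\,d\tau .
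\end{equation}
\end{lemma}

\textit{Proof.} Take $a=z$. Expand Eq.~(\ref{Z}) in $K_z$ and work in the
eigenbasis of $\sigma_x$, where $\sigma_z$ flips the spin with matrix element $1$.
This gives $\mathcal Z=\int dw(\xi)\exp(\frac12\iint K_x^L\xi\xi)$, with $w$ a
positive measure on periodic paths $\xi(\tau)=\pm1$. Let $\mathbb E_x$ be the
corresponding normalized expectation. Inserting $\sigma_z(0)\sigma_z(t)$
conjugates all matrices at times in $(0,t)$ by $\sigma_z$. This reverses $\sigma_x$
in that interval and leaves $\sigma_z$ unchanged. The thermal correlation is
therefore
\begin{equation}\label{disorder}
G_z^L(t)=\mathbb E_x\,e^{-2I_x},\qquad
I_x=\int_0^td\tau\int_t^Ld\tau'\,K_x^L(\tau-\tau')\xi(\tau)\xi(\tau').
\end{equation}
By Jensen's inequality it is at least $\exp(-2\mathbb E_xI_x)$, and
$\mathbb E_xI_x\to2\Lambda_x(t)$ as $L\to\infty$. The limit $M\to\infty$ follows by
dominated convergence. \hfill$\square$

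The next two lemmas are proved in Appendix~A. The first has the form of the
infrared bounds for reflection-positive lattice systems \cite{FSS}. The second
adapts the Ginibre inequalities of the quantum XY model \cite{Ginibre} to
retarded interactions.

\begin{lemma}\label{IR}
For all fields and all $\nu>0$,
\begin{equation}
\chi_a(\nu):=\int\frac{2\omega}{\omega^2+\nu^2}\rho_a(d\omega)\le\frac1{D_a(\nu)},\qquad
D_a(\nu)=\alpha_a\nu^{s_a}\int_0^{\omega_c/\nu}\frac{y^{s_a-1}}{1+y^2}\,dy .
\end{equation}
\end{lemma}

\begin{lemma}\label{mono}
For models with finitely many modes and $h_x,h_z\ge0$, the function $G_a(t)$ is
nondecreasing in $K_a$ and $h_a$, and nonincreasing in $K_{\bar a}$ and
$h_{\bar a}$. Kernels are ordered pointwise. The energy gain $E(0)-E(h_a)$ is
monotone in the kernels in the same way. Consequently $m_a$ is nondecreasing in
$\alpha_a$ and nonincreasing in $\alpha_{\bar a}$.
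\end{lemma}

Finally, long-range order in time implies spontaneous magnetization. Suppose
$h_a=0$, and let $\Pi$ project onto $\bar H\le\nu$. Then
$\|\Pi\sigma_a\Pi\|^2\ge\rho_a([0,\nu])$. Taking an extremal eigenvector of
$\Pi\sigma_a\Pi$ as a trial state shows that a field $h_a=\pm h$ lowers the energy
by at least $h\rho_a([0,\nu])^{1/2}-\nu$. Letting $M\to\infty$ and then $\nu\to0$
gives, for any fixed $h_{\bar a}$,
\begin{equation}\label{atom}
h\sqrt{\mu_a}\le E|_{h_a=0}-E|_{h_a=h}.
\end{equation}
In particular $m_a^2\ge\mu_a$ at zero field.

\section{First-order transition}

\subsection{The weaker bath does not order}

We first prove Theorem 1(a). Let $s=\bar s$ and $\beta<\alpha$. For $0<\nu<1$,
\begin{equation}
K_z(t)\ge K_x(t)+\lambda^2e^{-\nu|t|},\qquad
\lambda^2=\Big(1-\frac\beta\alpha\Big)\sum_{\omega_l\le\nu}\lambda_{l,z}^2
\ \xrightarrow{M\to\infty}\ \frac{(\alpha-\beta)\nu^{1+s}}{2(1+s)} .
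\end{equation}
The right side is the kernel of the symmetric model with one extra oscillator,
$\nu b^\dagger b+\lambda\sigma_z(b+b^\dagger)$. Let $\tilde E(h_x)$ be its ground
state energy. We use the coherent-state bounds of Hepp and Lieb \cite{HL}.
Coherent trial states for the extra oscillator give the first of the inequalities
\begin{equation}
\tilde E(0)\le\inf_{y\ge0}\big[\nu y^2+\mathcal E(2\lambda y)\big],\qquad
\tilde E(h_x)\ge\inf_{y\ge0}\Big[\nu y^2+\mathcal E\big(\sqrt{h_x^2+4\lambda^2y^2}\big)\Big]-\nu .
\end{equation}
The second follows by writing the extra terms as
$\int(\nu|\zeta|^2-\nu+2\lambda\sigma_z\mathrm{Re}\,\zeta)|\zeta\rangle\langle\zeta|\,d^2\zeta/\pi$.
Substituting $y'^2=y^2+h_x^2/4\lambda^2$ and applying Lemma~\ref{mono}, we obtain
\begin{equation}
E(0)-E(h_x)\le\tilde E(0)-\tilde E(h_x)\le\nu+\nu h_x^2/4\lambda^2 .
\end{equation}
Let $M\to\infty$ and take $h_x=2\lambda$. Equation~(\ref{m}) gives
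$m_x\le\nu/\lambda\propto\nu^{(1-s)/2}$, and $\nu\to0$ yields $m_x=0$. The case
$\beta>\alpha$ follows by exchanging the baths.

\subsection{Localization at arbitrary coupling}

In this subsection any cutoff $\omega_c\ge1$ is allowed. The positive constants
$c,C$ may depend on $\alpha,\beta,s,\bar s$, but not on $\omega_c$.

The function $D_a$ is increasing, and $D_a(\nu)\ge\frac\pi4\alpha_a\nu^{s_a}$ for
$\nu\le1$. Also
$\int_0^\nu\chi_a=\int_{\omega>0}2\arctan(\nu/\omega)\,\rho_a(d\omega)\ge\frac\pi2\rho_a((0,\nu])$.
Since $8/\pi^2<1$, Lemma~\ref{IR} and an integration by parts give
\begin{equation}\label{spec}
\rho_a((0,\nu])\le\frac1{\alpha_a}\int_0^\nu\frac{dy}{\min(y,1)^{s_a}},\qquad
G_a(t)\le\mu_a+\frac1{\alpha_a}\int_0^\infty\frac{e^{-yt}\,dy}{\min(y,1)^{s_a}} .
\end{equation}
As $\rho_a$ has mass one, it follows that for all $\nu,t>0$ and all fields
\begin{equation}\label{power}
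\rho_a((0,\nu])\le C\nu^{1-s_a},\qquad G_a(t)\le\mu_a+Ct^{s_a-1}.
\end{equation}

To estimate $\Lambda_x$, write $p=\bar s$ and use
$K_x(\tau)\le\frac\beta2\Gamma(1+p)\tau^{-1-p}$. By Eq.~(\ref{power}), for $t\ge1$,
\begin{equation}\label{L1}
\Lambda_x(t)\le C\mu_xt^{1-p}+C+\frac\beta2\Gamma(1+p)\int_0^t\tau^{-p}[G_x(\tau)-\mu_x]\,d\tau .
\end{equation}
For each $\omega>0$ there is the identity
\begin{equation}
\int_0^\infty\tau^{-p}e^{-\omega\tau}d\tau=
A_p\int_0^\infty\nu^{p-1}\frac{2\omega}{\omega^2+\nu^2}\,d\nu,\qquad
A_p=\frac{\Gamma(1-p)}{\pi}\sin\frac{\pi p}2 .
\end{equation}
On the right, the ranges $\nu<1/t$ and $\nu>1$ contribute at most
$Ct^{-p}/\omega$ and $C$. On the left, the range $\tau<t$ contributes at most
$Ct^{1-p}$. Hence
\begin{equation}
\int_0^t\tau^{-p}e^{-\omega\tau}d\tau\le
A_p\int_{1/t}^1\nu^{p-1}\frac{2\omega}{\omega^2+\nu^2}\,d\nu+C+Ct^{-p}\min(t,1/\omega).
\end{equation}
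Integrate this against $\rho_x$ on $(0,\infty)$. The last term becomes
$Ct^{-p}\int_{1/t}^\infty\rho_x((0,\nu])\nu^{-2}d\nu\le C$. For $\nu\le1$,
Lemma~\ref{IR} gives
\begin{equation}
\chi_x(\nu)\le\frac{2\sin(\pi p/2)}{\pi\beta}\,\nu^{-p}\,(1+C\nu^{2-p}).
\end{equation}
Inserting these bounds in Eq.~(\ref{L1}) and using
$\Gamma(1+p)\Gamma(1-p)=\pi p/\sin\pi p$, we find
\begin{equation}
4\Lambda_x(t)\le\kappa(\bar s)\ln t+C\mu_xt^{1-\bar s}+C .
\end{equation}
The coupling strength has cancelled from the coefficient of the logarithm.
Lemma~\ref{dual} and Eq.~(\ref{power}) now yield
\begin{equation}\label{key}
\mu_z+Ct^{-(1-s)}\ \ge\ G_z(t)\ \ge\ c\,t^{-\kappa(\bar s)}\exp\big(-C\mu_xt^{1-\bar s}\big),\qquad t\ge1 .
\end{equation}
If $\kappa(\bar s)<1-s$, fix $t$ so large that
$Ct^{-(1-s)}\le\frac c4t^{-\kappa(\bar s)}$. Then either
$C\mu_xt^{1-\bar s}\ge\ln2$ or $\mu_z\ge\frac c4t^{-\kappa(\bar s)}$. Thus
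$\max(m_x,m_z)$ has a positive lower bound independent of $\omega_c$. Together
with the same argument for exchanged baths, this proves Theorem~2.

Now let $s=\bar s<s_0$ and $\alpha=\beta\le\alpha_1$. A change of the energy unit,
which does not affect $m_a$, turns this model into the one with
$\alpha=\beta=\alpha_1$ and $\omega_c=(\alpha_1/\alpha)^{1/(1-s)}\ge1$. Hence
$m_x=m_z\ge c(s)$ uniformly in $\alpha\le\alpha_1$.

\subsection{Localization at strong coupling}

Let $s=\bar s\in(0,1)$, $\omega_c=1$ and $\alpha=\beta\ge\alpha_1\ge120$, and drop
the index $a$. Put $\bar\mu=\mu+1/[\alpha(1-s)]$. Equation~(\ref{spec}) gives
$G(\tau)\le\bar\mu+\min(1,1/\alpha\tau)$. Using $K\le\alpha/2$ for $\tau\le1$,
$\int_0^\infty K=\alpha/2s$, and $\Lambda(t)\le t\int_0^\infty KG$, we obtain from
Lemma~\ref{dual} at $t=2/\alpha$
\begin{equation}
\bar\mu+\frac12\ge\exp\Big[-\frac{4\bar\mu}s-\frac{4(1+\ln\alpha)}\alpha-\frac4{s\alpha}\Big].
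\end{equation}
If $\mu\le s/60$, then $\bar\mu\le s/20$. The left side is then at most $0.55$,
while the right side exceeds $e^{-0.53}>0.58$. Therefore $m_x^2=m_z^2>s/60$.

By Lemma~\ref{mono}, the lower bounds on the symmetric line extend to $m_z$ for
$\beta\le\alpha$ and to $m_x$ for $\beta\ge\alpha$.

\subsection{Discontinuity of the energy derivative}

Let $s=\bar s$, $\beta=\alpha$ and $m_x>0$. Changing $\beta$ to
$(1+\theta)^2\alpha$ adds $\theta\sigma_xB_x$ to $H$, so the energy $E_\theta$ is
concave in $\theta$. In any field, the variational principle and
Eq.~(\ref{pull}) give
\begin{equation}\label{tangent}
E_\theta\le E_0-2\theta\int_0^\infty K_xG_x\,dt .
\end{equation}
Let $G^\parallel$ and $G^\perp$ be the function $G_x$ in a field $h>0$ along $x$
and along $z$, respectively. Lemma~\ref{mono} gives $G^\parallel\ge G^\perp$. At
finite $M$ one has $G^\parallel\ge\langle\sigma_x\rangle^2$ and
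$\langle\sigma_x\rangle\ge[\mathcal E(0)-\mathcal E(h)]/h$, so
$G^\parallel\ge m_x^2$ in the continuum.

For the field along $z$, an additional field $h_x$ lowers the energy by at most
$\sqrt{h^2+h_x^2}-h=O(h_x^2)$. Then $\mu_x=0$ by Eq.~(\ref{atom}), and
$G^\perp\le Ct^{s-1}$ by Eq.~(\ref{power}). Hence
\begin{equation}
\int_0^\infty K_x(G^\parallel-G^\perp)\,dt\ge
\int_0^\infty K_x(t)\max(0,m_x^2-Ct^{s-1})\,dt>0
\end{equation}
uniformly in $h$. Letting $h\to0$ along a subsequence in Eq.~(\ref{tangent}), we
find two supporting lines of different slopes at $\theta=0$. This completes the
proof of Theorem 1(b).

\section{Continuous transition}

\subsection{Flow of the couplings}

Let $s=\bar s=1-\epsilon$, $\eta=\epsilon\ln(1/r)$ and $e_n=r^n$. Shell $n$
consists of the modes with $e_{n+1}<\omega_l\le e_n$. We add one shell at a time,
following Pizzo \cite{Pizzo}, whose method was applied to the one-bath model in
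Ref.~\cite{Bach}. In the present problem the running couplings do not tend to
zero, so their flow has to be followed.

Let $H_n$ describe the spin and the shells $0,\dots,n-1$, with ground state energy
$E_n$ and ground state projection $P_n$. Thus $H_0=0$ on $\mathbb C^2$, and $H_M$
is the full discretized Hamiltonian. If $P_n$ has rank two, the operators
$\tau_a=S_aP_n$ are Pauli matrices on its range. By symmetry there are real
numbers $Z_n^a$ and, if $Z_n^x\ne0$, $y_n$ such that
\begin{equation}\label{defZ}
P_n\sigma_aP_n=Z_n^a\tau_a,\qquad P_n\sigma_xN_zP_n=-y_nZ_n^x\tau_x .
\end{equation}
The running couplings are
\begin{equation}
g_n^a=(Z_n^a)^2\sum_{l\in\text{shell }n}\frac{\lambda_{l,a}^2}{\omega_l^2},\qquad
u_n=\frac{4g_n^z}\eta,\qquad v_n=\frac{4g_n^x}\eta .
\end{equation}
The sum grows by exactly $e^\eta$ from one shell to the next. For a later
comparison, we allow the $\lambda_{l,z}^2$ in shell $n$ to be multiplied by factors
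$1=c_0\ge c_1\ge\dots>0$. The actual model has $c_n=1$.

\begin{lemma}\label{flow}
There are absolute constants $\epsilon_0,C>0$ with the following property. Let
$\epsilon<\epsilon_0$ and $n<M$, and suppose that $u_j,v_j\le50$ for all $j\le n$.
Then $P_{n+1}$ has rank two, $Z_{n+1}^a>0$, and
\begin{equation}\label{RGflow}
\ln\frac{u_{n+1}}{u_n}=\ln\frac{c_{n+1}}{c_n}+\eta(1-v_n+\vartheta),\qquad
\ln\frac{v_{n+1}}{v_n}=\eta(1-u_n+\vartheta),\qquad
y_{n+1}-y_n=\frac\eta4(u_n+\vartheta),
\end{equation}
where each $\vartheta$ stands for a number of modulus at most $1/10$. Moreover,
with $W_*=1+(H_M-E_M)/e_{n+1}$ and some real number $w_n$,
\begin{equation}\label{tail}
0\le E_n-E_M\le e_{n+1},\qquad
\|W_*^{-1/4}\sigma_aW_*^{-1/4}\|\le8Z_n^a,\qquad
\pm(\sigma_xB_x-w_n)\le C2^{-n}W_* .
\end{equation}
\end{lemma}

The proof is in Appendix~B. We take $\epsilon_0$ so small that $\eta\le1/100$, and
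set $s_1=1-\epsilon_0$. Without the error terms, the equations for $u_n$ and $v_n$
are the known one-loop flow \cite{RG}. The errors could, however, mask a small
anisotropy. This is excluded by an exact inequality, which refines the comparison
of spin components familiar from lattice models \cite{FU}.

\begin{lemma}\label{ratio}
If $\beta\le\alpha$, all $c_j=1$, $P_n$ has rank two and $Z_n^a>0$, then
\begin{equation}\label{aniso}
v_n/u_n\le\min\big\{1,\ e^{-4(1-\beta/\alpha)y_n}\big\}.
\end{equation}
\end{lemma}

\textit{Proof.} Consider Eq.~(\ref{Z}) for $H_n$. Insert $\sigma_x(0)\sigma_x(t)$,
and multiply $K_z^L$ by a number $q$ whenever exactly one of its two times lies in
$(0,t)$. Let $\Phi(q)$ be the result divided by the unmodified $\mathcal Z$. As in
Eq.~(\ref{disorder}), $\Phi(q)=\mathbb E_ze^{-(1+q)I_z}$. Hence $\ln\Phi$ is convex,
and $\Phi(1)=G_x^L(t)$.

In the eigenbasis of $\sigma_y$, write $\sigma_z=\sigma_++\sigma_-$ and
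$\sigma_x=-i(\sigma_+-\sigma_-)$. The isotropic part of the interaction,
$K_x^L(\sigma_z\sigma_z+\sigma_x\sigma_x)=2K_x^L(\sigma_+\sigma_-+\sigma_-\sigma_+)$,
has nonnegative matrix elements. For $q=1$ and for $q=2\beta/\alpha-1$, the
remaining interaction is $\pm(K_z^L-K_x^L)\sigma_z\sigma_z$. Taking absolute values
of all matrix elements in the series removes this sign and turns the two inserted
$\sigma_x$ into $\sigma_z$. Thus $\Phi(q)\le G_z^L(t)$ for both values of $q$.
Convexity then gives
\begin{equation}
G_z^L(t)\ge G_x^L(t)\max\big\{1,\ e^{-2(1-\beta/\alpha)\Phi'(1)/\Phi(1)}\big\}.
\end{equation}

Let $L\to\infty$ and then $t\to\infty$, so that $G_a^L\to(Z_n^a)^2$. The derivative
$\Phi'(1)$ is an integral over pairs of $\sigma_z$ on opposite sides of $0$ or of
$t$. Since $H_n$ has a gap and $K_z$ decays exponentially, each of the two end
points contributes in the limit
\begin{equation}
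\frac12\sum_l\lambda_{l,z}^2\Tr\Big[P_n\sigma_xP_n\,\sigma_z\frac1{\bar H_n+\omega_l}
\sigma_x\frac1{\bar H_n+\omega_l}\sigma_zP_n\Big]=-y_n(Z_n^x)^2 ,
\end{equation}
by Eqs.~(\ref{pull}) and (\ref{defZ}). Therefore $\Phi'(1)/\Phi(1)\to-2y_n$.
Finally, $v_n/u_n=(\beta/\alpha)(Z_n^x/Z_n^z)^2$. \hfill$\square$

Assume now $\beta\le\alpha\le1.2\,\epsilon$ and $c_n=1$. Then
$v_0\le u_0\le(2\alpha/\epsilon)e^\eta\le3$, and $u_0$ has a positive lower bound
independent of $M$. As long as Lemma~\ref{flow} applies,
\begin{equation}\label{box}
v_n\le3,\qquad u_n\ge\min(u_0,1/2).
\end{equation}
Indeed, $v_n\ge2$ implies $u_n\ge2$, so that $v$ decreases. Likewise, $u_n\le3/4$
implies $v_n\le3/4$, so that $\ln u$ increases by at least $0.15\eta$. A single step
is too small to carry $v$ from $2$ to $3$, or $u$ from $3/4$ to $1/2$.

\subsection{The critical line}

For $\alpha=\beta$ we have $u_n=v_n\le3$, so Lemma~\ref{flow} applies for all
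$n<M$. Equation~(\ref{box}) gives
$Z_n^2=(u_n/u_0)e_n^{\epsilon}\asymp e_n^\epsilon$ uniformly in $M$.

By Eq.~(\ref{tail}), $\sigma_a\le8Z_nW_*^{1/2}\le8Z_nW_*$. A field
$h_a\le e_{n+1}/8Z_n$ therefore lowers the energy by at most $e_{n+1}$. Conversely,
take as a trial state the ground state of $H_n$ with $\tau_a=1$, with all lower
shells empty. Its energy is $E_n-h_aZ_n$, so a field $h_a\ge2e_{n+1}/Z_n$ lowers
the energy by at least $e_{n+1}$. Since $e_{n+1}/Z_n\asymp e_n^{(1+s)/2}$, the limit
$M\to\infty$ gives Eq.~(\ref{delta}). In particular $m_x=m_z=0$, and upper
semicontinuity shows that both magnetizations tend to zero as $\beta\to\alpha$.

For $|\theta|\le e_{n+1}/C$, the last bound in Eq.~(\ref{tail}) gives
$H_M-E_M+\theta\sigma_xB_x\ge\theta w_n-C2^{-n}|\theta|$. In the notation of
Sec.~III\,D, this implies
\begin{equation}
E_\theta+E_{-\theta}-2E_{\theta=0}\ge-2C\,2^{-n}|\theta| ,
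\end{equation}
also in the continuum. Since $n$ is arbitrary, the concave function $E_\theta$ is
differentiable at $\theta=0$.

\subsection{Order away from the critical line}

Let $\beta<\alpha\le1.2\,\epsilon$. We first show that $u_n$ reaches $25$ within a
number of steps bounded independently of $M$. While $u_n<25$, the argument for
Eq.~(\ref{box}) shows that $u_n\ge1/2$ after a bounded number of steps. From then
on $y_n$ increases by at least $\eta/10$ per step. By Lemma~\ref{ratio},
$v_n\le1/2$ after a further bounded number of steps, and $\ln u_n$ then increases
by at least $0.4\eta$ per step.

Take $M$ large, and let $n_0$ be the first index with $u_{n_0}\ge25$. Then
$u_{n_0}\le50$. The product $u_nv_n$ is at most $9$ when $u_n\le3$, and by
Eq.~(\ref{RGflow}) it decreases when $u_n>3$. It thus never exceeds $12$, so
$v_{n_0}<1/2$.

Beyond $n_0$ the actual model leaves the perturbative region, and we compare it
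with one that does not. For $n>n_0$, choose $c_n$ recursively so that
$u_n=u_{n_0}$. By induction, Eq.~(\ref{RGflow}) gives $c_{n+1}<c_n$ and
$v_{n+1}\le e^{-23\eta}v_n$ for $n\ge n_0$. Lemma~\ref{flow} therefore applies to
all shells of the comparison model, and $\sum_nv_n$ is bounded uniformly in $M$.

For a mode in shell $n$ we have $\bar H_M+\omega_l\ge e_{n+1}W_*$.
Equation~(\ref{tail}) then gives
$\|(\bar H_M+\omega_l)^{-1}\sigma_x\psi\|\le8Z_n^x/e_{n+1}$ for a normalized ground
state $\psi$. Hence, in the comparison model,
\begin{equation}
\Lambda_x(\infty)=\sum_l\lambda_{l,x}^2\langle\sigma_x(\bar H_M+\omega_l)^{-2}\sigma_x\rangle
\le\frac{64}{r^2}\sum_ng_n^x\le C',
\end{equation}
with $C'$ independent of $M$. The actual model has the same $K_x$ and a larger
$K_z$, so it obeys the same bound by Lemma~\ref{mono}. Lemma~\ref{dual} gives
$G_z(t)\ge e^{-4C'}$ for all $t$, and thus $m_z^2\ge\mu_z>0$.

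For $\alpha\le\epsilon$ and $\alpha<\beta\le1.2\,\epsilon$, exchanging the baths
gives $m_x>0$. Monotonicity extends this to all $\beta>\alpha$, which completes the
proof of Theorem 1(c).

\section{Discussion and conclusions}

Theorem 1 proves the first-order transition inferred in Ref.~\cite{Zhou} for
$s=\bar s=0.25$ and $0.4$, and extends it to all couplings and all $s<s_0$. It also
shows that the transition is not of first order throughout the sub-Ohmic regime,
and that its order does not change at $s=1/2$. If $s^*$ is the infimum of the
exponents for which the magnetization vanishes somewhere on the symmetric line,
then
\begin{equation}
0.56<s_0\le s^*\le s_1<1 .
\end{equation}
This excludes $s^*=1/2$ and is consistent with Refs.~\cite{Guo,Weber}.

The reason for the lower bound is visible in Eq.~(\ref{key}). Without order, the
infrared bound forces the correlations to decay at least as fast as $t^{-(1-s)}$.
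The decay of one component can only be caused by the other bath, and the same
bound limits that effect to $t^{-\kappa(s)}$. For $s<s_0$ the two requirements are
incompatible.

Theorem 2 covers the case $s=0.3$, $\bar s=0.2$, on which Refs.~\cite{Zhou} and
\cite{Zhao} disagree. Both report a direct transition, with $m_x=0$ below some
$\beta_c$ and $m_z=0$ above it. At any such point one magnetization is positive by
Theorem~2, and it must therefore jump.

Several questions remain open. For $s\ne\bar s$ we have not excluded an
intermediate phase in which both magnetizations are nonzero. For $s=\bar s\ge s_0$,
the order is determined only at strong coupling or in the region of Theorem 1(c).
The constant $s_1$ has not been evaluated, and the proof places it very close to
$1$. The precise value of $s^*$ is thus still known only numerically.

\appendix

\section{Proofs of the infrared and monotonicity bounds}

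\textit{Lemma \ref{IR}.} Work at finite $M$ and drop the index $a$. For
$q_l=b_l+b_l^\dagger$,
\begin{equation}
[H,q_l]=\omega_l(b_l^\dagger-b_l),\qquad
[H,[H,q_l]]=\omega_l^2q_l+2\omega_l\lambda_l\sigma .
\end{equation}
Define two symmetric forms on Hermitian operators,
\begin{equation}
(X,Y)_0=2\,\mathrm{Re}\langle X\bar HY\rangle,\qquad
(X,Y)_\nu=2\,\mathrm{Re}\langle X\bar H(\bar H^2+\nu^2)^{-1}Y\rangle .
\end{equation}
Then $(\sigma,\sigma)_\nu=\chi(\nu)$ and $(X,X)_\nu\le(X,X)_0/\nu^2$. The first
commutator gives $(q_k,q_l)_0=2\omega_l\delta_{kl}$ and $(\sigma,q_l)_0=0$. The
second gives
\begin{equation}
(X,q_l)_0=(\omega_l^2+\nu^2)(X,q_l)_\nu+2\omega_l\lambda_l(X,\sigma)_\nu .
\end{equation}
Taking $X=\sigma$ and then $X=q_k$, we obtain
\begin{equation}
(q_k,q_l)_\nu=\frac{2\omega_l\delta_{kl}}{\omega_l^2+\nu^2}
+\frac{2\omega_k\lambda_k}{\omega_k^2+\nu^2}\,\frac{2\omega_l\lambda_l}{\omega_l^2+\nu^2}\,\chi(\nu).
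\end{equation}
Now put $X=\sum_l\lambda_lq_l/\omega_l^2$ and
$D=\sum_l2\lambda_l^2\nu^2/[\omega_l(\omega_l^2+\nu^2)]$. The inequality
$(X,X)_\nu\le(X,X)_0/\nu^2$ becomes $\chi D^2/\nu^4\le D/\nu^4$, that is,
$\chi\le1/D$. As $M\to\infty$, $D$ tends to $D_a(\nu)$. \hfill$\square$

\textit{Lemma \ref{mono}.} Take two copies of Eq.~(\ref{Z}), and set
$X_\pm=\sigma_x^{(1)}\pm\sigma_x^{(2)}$ and $Z_\pm=\sigma_z^{(2)}\pm\sigma_z^{(1)}$.
Use the basis
\begin{equation}
f_1=|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle,\quad
f_2=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle,\quad
f_3=|{\uparrow\uparrow}\rangle-|{\downarrow\downarrow}\rangle,\quad
f_4=|{\downarrow\uparrow}\rangle-|{\uparrow\downarrow}\rangle .
\end{equation}
Up to a factor $2$, the operators $X_+,X_-,Z_+,Z_-$ exchange the pairs
$(f_1,f_2)$, $(f_3,f_4)$, $(f_1,f_3)$, $(f_2,f_4)$, respectively, and annihilate
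the other two vectors. Their matrix elements are thus nonnegative.

Call a time-ordered expression positive if it has nonnegative coefficients in
these four operators. The doubled exponent is positive, since
$\sigma_x^{(1)}\sigma_x^{(1)}+\sigma_x^{(2)}\sigma_x^{(2)}=\frac12(X_+X_++X_-X_-)$,
and similarly for $z$. If $O$ is a product of $\sigma_x$ at various times, then
$O^{(1)}-O^{(2)}$ is positive. If $O$ is a product of $\sigma_z$, then
$O^{(2)}-O^{(1)}$ is positive. The covariance of $O$ and $O'$ is half the doubled
expectation of $(O^{(1)}-O^{(2)})(O'^{(1)}-O'^{(2)})$. It is therefore nonnegative
for products of the same component, and nonpositive for products of different
components.

Along a linear interpolation of kernels and fields, the derivatives of $G_a^L$ and
of the thermal magnetization are integrals of such covariances. This gives their
monotonicity. Integrating the magnetization over $h_a$ gives that of
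$L^{-1}\ln[\mathcal Z(h_a)/\mathcal Z(0)]$. It remains to let $L\to\infty$ and, for
$m_a$, to let $M\to\infty$ and use Eq.~(\ref{m}). \hfill$\square$

\section{Proof of the flow equations}

We prove Lemma~\ref{flow} by induction. Put $\gamma=\sqrt\epsilon$,
$W_n=1+(H_n-E_n)/e_n$, $P_n^\perp=1-P_n$ and $Y_n=\sigma_x(N_z+y_n)$, so that
$P_nY_nP_n=0$. Define $\|O\|_{n,p}=\|W_n^{-p}OW_n^{-p}\|$. The induction hypothesis
is:
\begin{enumerate}
\item[(i)] $P_n$ has rank two, the gap of $H_n$ is at least $e_n/2$, and $Z_n^a>0$;
\item[(ii)] $\|\sigma_a\|_{n,1/4}\le2Z_n^a$ and $\|Y_n\|_{n,3/4}\le20Z_n^x$;
\item[(iii)] $\|W_n^{-1/4}P_n^\perp\sigma_aP_n\|\le A\gamma Z_n^a$.
\end{enumerate}
It holds for $n=0$, where $Z_0^a=1$ and $Y_0=0$. Below, $C$ denotes absolute
constants that do not depend on $A$, while constants in $O(\cdot)$ may depend on
$A$. The absolute constant $A$ is fixed in step 4, and $\epsilon_0$ is chosen last.
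By assumption $g_n^a\le C\gamma^2$.

\textit{1. Relative bounds.} Let $n<k\le M$. Let $F$ be the free Hamiltonian of the
shells $n,\dots,k-1$, and $B_a'$ their part of $B_a$. Put
\begin{equation}
W=1+\frac{H_n-E_n+F}{e_{n+1}},\qquad V=\sum_a\frac{\sigma_aB_a'}{e_{n+1}},\qquad
W'=1+\frac{H_k-E_k}{e_{n+1}}=W+V+d,
\end{equation}
where $d=(E_n-E_k)/e_{n+1}\ge0$. The sum $\sum\lambda_{l,a}^2/\omega_l$ decreases at
least by a factor $r^s$ from one shell to the next. Over the added shells it is
thus at most $2e_ng_n^a/(Z_n^a)^2$. Equation~(\ref{rel}) and the commutation
relations give
\begin{equation}\label{B}
\|B_a'(1+F/e_{n+1})^{-1/2}\|\le2\Big(e_n\sum\lambda_{l,a}^2/\omega_l\Big)^{1/2}\le C\gamma\,e_{n+1}/Z_n^a .
\end{equation}
The operators $W_n$ and $1+F/e_{n+1}$ commute, and each is bounded above by $W$.
Combining Eq.~(\ref{B}) with (ii), we get
\begin{equation}\label{V}
\|W^{-1/4}VW^{-3/4}\|\le C\gamma,\qquad\|W^{-1/2}VW^{-1/2}\|\le C\gamma .
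\end{equation}
The second bound follows from the first and its adjoint by the three-lines
theorem. Both hold separately for the two terms of $V$. Since $W$ and $W'$ both
have lowest eigenvalue $1$, it follows that $d\le C\gamma$ and
\begin{equation}\label{equiv}
(1-C\gamma)W\le W'\le(1+C\gamma)W .
\end{equation}

We claim that $\|W^pW'^{-p}\|\le2$ for $p=\frac14,\frac12,\frac34$. The first two
cases follow from Eq.~(\ref{equiv}) and the operator monotonicity of the square
root. For the third, use
$W^{-1/4}W'=[1+W^{-1/4}(V+d)W^{-3/4}]W^{3/4}$. Together with
$W^{-1/2}\le(1+C\gamma)W'^{-1/2}$, it gives
\begin{equation}
\|W^{3/4}\psi\|\le(1+C\gamma)\|W^{-1/4}W'\psi\|\le2\|W'^{3/4}\psi\| .
\end{equation}

By the gap in (i), $\|W^{-p}W_n^pP_n^\perp\|\le(3r)^{1/4}\le1/64$. If $P_nOP_n=0$,
then $O=P_n^\perp O+P_nOP_n^\perp$. For an operator $O$ on the Hilbert space of
$H_n$ we conclude that
\begin{equation}\label{contract}
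\|W'^{-p}OW'^{-p}\|\le4\|O\|_{n,p},\qquad\text{and}\qquad
\|W'^{-p}OW'^{-p}\|\le\tfrac18\|O\|_{n,p}\quad\text{if }P_nOP_n=0 .
\end{equation}
For $k=M$ one has $W'=W_*$, and the first two bounds in Eq.~(\ref{tail}) follow.

\textit{2. The new ground states.} Now take $k=n+1$, so that $W'=W_{n+1}$. Let $Q$
be the product of $P_n$ and the projection onto the vacuum of shell $n$. Then $W=1$
on the range of $Q$, and $W\ge2$ on its complement. By Eq.~(\ref{equiv}) and the
min-max principle, $W'$ has exactly two eigenvalues below $3/2$. They coincide,
because every level has even degeneracy. This gives the rank and the gap in (i).

Equation~(\ref{equiv}) also shows that $Q$ annihilates no new ground state. For
each unit vector $\psi_0$ in the range of $Q$ there is thus a unique ground state
$\psi$ with $Q\psi=\psi_0$. If $\tau_a\psi_0=\psi_0$, then $S_a\psi=\psi$. With
$R=(1-Q)(W-1)^{-1}$, the eigenvalue equation reads
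\begin{equation}
\psi=\psi_0-R(V+d)\psi,\qquad d=-\langle\psi_0,V(\psi-\psi_0)\rangle ,
\end{equation}
where $QVQ=0$ was used. We measure vectors in the norm $\|W^{3/4}\cdot\|$. As
$\|W^{3/4}RW^{1/4}\|\le2$, Eq.~(\ref{V}) yields successively
\begin{equation}\label{expand}
\|W^{3/4}(\psi-\psi_0)\|\le C\gamma,\qquad d\le C\gamma^2,\qquad
\psi=\psi_0-RV\psi_0+RVRV\psi_0+O(\gamma^3).
\end{equation}

Let $V_0=\sum_aZ_n^a\tau_aB_a'/e_{n+1}$. By (iii) and Eq.~(\ref{B}),
$\|W^{-1/4}(VP_n-V_0)W^{-3/4}\|=O(\gamma^2)$. The vector $-RV\psi_0$ has exactly one
boson in shell $n$, and it equals $\psi_1+O(\gamma^2)$ with
\begin{equation}
\psi_1=-RV_0\psi_0=-\sum_{a}\sum_{l\in\text{shell }n}
Z_n^a\frac{\lambda_{l,a}}{\omega_l}\,\tau_ab_{l,a}^\dagger\psi_0 .
\end{equation}
Since $P_n\psi_1=\psi_1$, we also have $RVRV\psi_0=-RV_0\psi_1+O(\gamma^3)$. The
zero-boson part of $V_0\psi_1$ lies in the range of $Q$ and is removed by $R$. The
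components of $\psi$ with zero, one, and more bosons in shell $n$ are therefore
$\psi_0+O(\gamma^3)$, $\psi_1+O(\gamma^2)$, and $O(\gamma^2)$. For any operator $X$
that conserves this boson number,
\begin{equation}\label{exp}
\langle\psi,X\psi\rangle=\langle\psi_0,X\psi_0\rangle+\langle\psi_1,X\psi_1\rangle
+O(\gamma^3)\,\|W^{-3/4}XW^{-3/4}\| .
\end{equation}

\textit{3. The flow.} For $X=1$, Eq.~(\ref{exp}) gives
$1+g_n^x+g_n^z+O(\gamma^3)$. For $X=\sigma_a$ and $\tau_a\psi_0=\psi_0$, it gives
$Z_n^a[1+g_n^a-g_n^{\bar a}+O(\gamma^3)]$. Dividing,
\begin{equation}
Z_{n+1}^a=Z_n^a\,[1-2g_n^{\bar a}+O(\gamma^3)]>0 .
\end{equation}
Since $\gamma^3/\eta\to0$ as $\epsilon\to0$, this proves the first two relations in
Eq.~(\ref{RGflow}).

Let $N_z'\le F/e_{n+1}$ count the $z$ bosons in shell $n$. Then
\begin{equation}\label{Y}
Y_{n+1}=Y_n+\sigma_xN_z'+(y_{n+1}-y_n)\sigma_x,\qquad
\|W^{-3/4}\sigma_xN_z'W^{-3/4}\|\le2Z_n^x .
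\end{equation}
Take $\tau_x\psi_0=\psi_0$. By Eq.~(\ref{exp}), the expectation of $Y_n$ in $\psi$ is
$O(\gamma^3)Z_n^x$, and that of $\sigma_xN_z'$ is $-Z_n^x[g_n^z+O(\gamma^3)]$. The
expectation of $Y_{n+1}$ vanishes by definition. Hence
$y_{n+1}-y_n=g_n^z+O(\gamma^3)$, which is the third relation.

\textit{4. Closing the induction.} Apply Eq.~(\ref{contract}) to
$\sigma_a-Z_n^a\tau_a$ and to $Y_n$. With Eq.~(\ref{Y}), this gives
\begin{equation}
\|\sigma_a\|_{n+1,1/4}\le\big(1+\tfrac38\big)Z_n^a,\qquad
\|Y_{n+1}\|_{n+1,3/4}\le\big[\tfrac{20}8+8+O(\gamma^2)\big]Z_n^x ,
\end{equation}
which proves (ii) for $n+1$. For (iii), put $\varphi=\psi-\psi_0$ and write
\begin{equation}
\sigma_a\psi=Z_n^aS_a\psi-Z_n^aS_a\varphi+\sigma_a\varphi+P_n^\perp\sigma_a\psi_0 .
\end{equation}
Apply $W_{n+1}^{-1/4}P_{n+1}^\perp$. The first term vanishes. The next two have total
norm at most $C\gamma Z_n^a$, by Eq.~(\ref{expand}) and (ii). The last has norm at
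most $A\gamma Z_n^a/32$. Since $\|\psi\|\ge1$ and this $C$ does not depend on $A$,
the choice $A=2C$ proves (iii) for $n+1$.

\textit{5. The coupling energy.} The part of $\sigma_xB_x$ that belongs to $H_n$
commutes with $S_x$ and $S_z$. Its compression to the ground states is therefore a
number $w_n$. Let $T_n$ be this part minus $w_n$. Then $T_{n+1}$ is
$T_n+\sigma_xB_x'$ minus its ground state value. Equations~(\ref{V}) and
(\ref{contract}) give
\begin{equation}
\|T_{n+1}\|_{n+1,1/2}\le\tfrac14\|T_n\|_{n,1/2}+Ce_{n+1},
\end{equation}
and hence $\|T_n\|_{n,1/2}\le C2^{-n}$. For $k=M$ we have
$\sigma_xB_x-w_n=T_n+\sigma_xB_x'$, and the same two equations give the last bound
in Eq.~(\ref{tail}). \hfill$\square$

\end{document}
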